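\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\IE}{{\mathbb E}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\St}{{\mathcal S}}
\newcommand{\dist}{\mathop{\rm dist}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\s}{\sigma}
\allowdisplaybreaks

\newtheorem{theo}{Theorem}[section]
\newtheorem{lmm}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newtheorem{example}[theo]{Example}

\title{Existence of the correlation length for the zero-field
Edwards--Anderson spin glass at high temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the nearest-neighbor Ising spin glass on $\Z^d$, $d\geq 2$, without
external field. The couplings are i.i.d., with a bounded density and an
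exponential moment; they may be Gaussian. We prove that at high temperature the
two-point function has an exact almost sure rate of exponential decay, given by
a nonrandom norm. For random ferromagnets this is a classical consequence of
Griffiths' inequality. That inequality is false for couplings of both signs. We
show that, with high probability, it still holds up to a factor polynomial in
the volume.
\\[.3cm]{\bf Short Title:} Correlation length of a spin glass
\\[.3cm]{\bf Keywords:} spin glass, correlation length, shape theorem,
subadditive ergodic theorem, Griffiths' inequality, anti-concentration
\\[.3cm]{\bf AMS subject classifications:} Primary 82B44; secondary 60K35, 82D30
\end{abstract}

\section{Introduction and results}
\label{s_intro}

In the Edwards--Anderson model~\cite{EA}, each site $x$ of $\Z^d$ carries a spin
$\s_x=\pm1$, and each edge carries a coupling which may favor either agreement or
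disagreement of its two spins. The couplings are drawn once, independently, and
then the spins are put in thermal equilibrium. The correlation
$C(x,y)=\av{\s_x\s_y}$ is therefore a random variable, which can have either
sign. At high temperature it is exponentially small in the distance, and one
defines the typical correlation length $\xi$ in the direction of a unit vector
$v$ by $|C(0,nv)|=e^{-n/\xi+o(n)}$. The question we address is whether such a
$\xi$ exists.

When all couplings are positive, Griffiths' inequality gives
\begin{equation}
\label{griffiths}
 C(x,z)\geq C(x,y)\,C(y,z).
\end{equation}
Van Enter and van Hemmen~\cite{EH} deduced from the subadditive ergodic theorem
that the correlation length of a random ferromagnet exists and is nonrandom. See
also~\cite{CCFS} for the averaged correlation length of ferromagnets,
and~\cite{CIV} for sharp asymptotics in the absence of disorder. For spin glasses,
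uniqueness of the Gibbs measure and exponential \emph{upper bounds} on
correlations at high temperature go back to~\cite{FI,BD,N,DKP};
see~\cite{GHM} for a survey. These bounds do not identify a rate. To our
knowledge, the existence of the rate for the zero-field spin glass on $\Z^d$,
$d\geq2$, has not been proved at any temperature. Ott~\cite{O} constructed decay
rates at high temperature without correlation inequalities, but for connection
probabilities in translation invariant models, which are positive quantities.

The difficulty is best seen in the high temperature expansion, where $C(x,y)$
becomes a sum over paths from $x$ to $y$ whose weights have random signs. Sums of
this type also describe interference in hopping conduction~\cite{NSS}; for a
one-dimensional signed recursion with a rigorous growth rate, see~\cite{GZ}.
Taking absolute values of the weights discards the cancellations, and these may
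change the rate itself. Moreover, the weight of a path depends on all the
couplings, so it does not factorize when the path is cut at a point.

We prove that the rate exists at high temperature, by establishing a substitute
for~(\ref{griffiths}). Given $x$ and $z$, take the site $y$ which
\emph{maximizes} $|C(x,y)C(y,z)|$. From $y$ one can move $k$ steps to a site $a$
which is much better correlated with $x$, and $k$ steps to a site $b$ which is
much better correlated with $z$. Because $y$ was a maximizer, the product
$C(x,a)C(b,z)$ turns out to dominate all other contributions to the four-point
function $\av{\s_x\s_a\s_b\s_z}$. In turn, this four-point function is controlled
by the coefficients of a polynomial in at most $2k$ couplings, whose value is
essentially $C(x,z)$. A polynomial in independent continuous variables is rarely
much smaller than its coefficients, and it is enough to take $k$ logarithmic in
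the volume. No cluster expansion is used, which allows unbounded couplings.

\medskip

{\bf The model.}
Let $d\geq2$, and let $\|\cdot\|$ be the $\ell_1$-norm, with $\dist$ the
corresponding distance. The couplings $(J_e)$ are i.i.d.\ random variables indexed
by the nearest-neighbor edges of $\Z^d$. We write $\IP,\IE$ for their law and
expectation, and we always assume the following.

\medskip
\noindent
{\bf Condition D.} The law of $J_e$ has a bounded density.

\medskip
\noindent
{\bf Condition M.} There is $c_0>0$ such that $\IE\, e^{c_0|J_e|}<\infty$.

\medskip

The law need not be symmetric. A \emph{box} is a product of $d$ finite integer
intervals, and $E(\Lambda)$ is the set of edges with both endpoints in the box
$\Lambda$. For an edge $e=\{u,v\}$ put $\chi_e=\s_u\s_v$. At inverse temperature
$\beta>0$, the Gibbs measure in $\Lambda$ with free boundary condition gives to
$\s\in\{-1,1\}^\Lambda$ a probability proportional to
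\[
 \exp\Big(\beta\sum_{e\in E(\Lambda)}J_e\chi_e\Big).
\]
We denote its expectation by $\av{\cdot}^\Lambda$, and set
$C^\Lambda(x,y)=\av{\s_x\s_y}^\Lambda$.

It is known~\cite{N} that the infinite-volume Gibbs measure is a.s.\ unique if
$\IE(1-e^{-2\beta|J_e|})$ is less than the critical probability of bond
percolation on $\Z^d$. This holds for small $\beta$. In that case
$\av{F}^\Lambda$ converges a.s.\ to a limit $\av{F}$ as $\Lambda\uparrow\Z^d$,
for every local function $F$. We put $C(x,y)=\av{\s_x\s_y}$.

\medskip
\noindent
{\bf Statement of the results.}
There is $\beta_0>0$, depending only on $d$ and on the law of the couplings, such
that the three theorems below hold for every $\beta\in(0,\beta_0)$. The first one
is the replacement for~(\ref{griffiths}).

\begin{theo}
\label{t_griffiths}
There is $\kappa=\kappa(\beta)<\infty$ such that, for every box $\Lambda$ and every
$\theta\geq2$, with probability at least $1-1/\theta$,
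\[
 |C^\Lambda(x,z)|\geq(\theta|\Lambda|)^{-\kappa}\,|C^\Lambda(x,y)\,C^\Lambda(y,z)|
 \qquad\text{for all }x,y,z\in\Lambda .
\]
\end{theo}

Our main result is the existence of the correlation length, in all directions at
once.

\begin{theo}
\label{t_shape}
Almost surely $C(0,x)\neq0$ for all $x$. There is a nonrandom norm $g=g_\beta$ on
$\R^d$ such that
\begin{equation}
\label{eq_shape}
 \lim_{\|x\|\to\infty}\frac{\ln|C(0,x)|+g(x)}{\|x\|}=0
 \qquad\text{a.s.\ and in }L^1 .
\end{equation}
Moreover, $\big|g(v)-\|v\|\ln(1/\beta)\big|\leq K\|v\|$ for all $v\in\R^d$, where
$K$ does not depend on $\beta$.
\end{theo}

Thus $\xi=1/g(v)$. It also follows that the set
$\{x:|C(0,x)|\geq e^{-r}\}$ has a limiting shape: for every $\eps>0$, a.s.\ for
large $r$, it contains all sites with $g(x)\leq(1-\eps)r$ and no site with
$g(x)\geq(1+\eps)r$.

The same norm governs all odd products of spins. Write
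$\s_A=\prod_{u\in A}\s_u$.

\begin{theo}
\label{t_odd}
If $A,A'\subset\Z^d$ are finite sets of odd cardinality, then a.s.
\[
 \ln|\av{\s_A\,\s_{x+A'}}|=-g(x)+o(\|x\|)\qquad\text{as }\|x\|\to\infty .
\]
\end{theo}

\begin{example}
\label{ex_plaquette}
{\rm {\bf (A frustrated square)} No deterministic version of
Theorem~\ref{t_griffiths} is possible, however small $\beta$ is. Take
$\Lambda=\{0,1\}^2$, $x=(0,0)$, $y=(1,0)$, $z=(1,1)$. Let one of the two edges not
containing $y$ have coupling $-1$, and the other three edges coupling $1$. With
$t=\tanh\beta$ one finds $C^\Lambda(x,y)=C^\Lambda(y,z)=t/(1+t^2)$, while
$C^\Lambda(x,z)=0$.}
\end{example}

\begin{rem}
{\rm We do not reach the whole paramagnetic phase: the proof needs $\beta$ to be
small. Condition~D is also essential to the proof, so the model with couplings
$\pm1$ is not covered. Finally, $g$ is the almost sure rate, and we make no claim
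about the rate of the disorder average $\IE\,C(0,x)^2$.}
\end{rem}

\section{Proofs}
\label{s_proofs}

In Section~\ref{s_removing} we show that removing a few edges, or moving a spin a
short distance, cannot increase a correlation by much. In Section~\ref{s_trails}
we introduce an expansion which removes edges one at a time. It is applied in
Section~\ref{s_proof_griffiths} to the four-point function, and this gives
Theorem~\ref{t_griffiths}. Section~\ref{s_proof_shape} contains the subadditivity
argument and the proofs of Theorems~\ref{t_shape} and~\ref{t_odd}.

The letter $K$ denotes constants, at least $1$, which may change from one
occurrence to the next. They depend only on $d$ and on the law of the couplings,
and \emph{never on $\beta$}. We assume $\beta\leq\min(1/2,c_0/4)$, and we shall
decrease $\beta_0$ finitely many times to make quantities of the form $K\beta$
small.

\subsection{Removing edges}
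\label{s_removing}

Put
\[
 t_e=\tanh(\beta J_e),\qquad \lambda_e=\frac1{1-|t_e|},\qquad
 M_e=(1+|J_e|)\,e^{c_0|J_e|/2}.
\]
Since $\lambda_e\leq e^{2\beta|J_e|}$, we have
\begin{equation}
\label{weights}
 \lambda_e\leq M_e,\qquad \lambda_e|t_e|\leq\beta M_e,\qquad \IE M_e\leq K.
\end{equation}
For a set $S$ of edges, write $t_S=\prod_{e\in S}t_e$ and
$\chi_S=\prod_{e\in S}\chi_e$.

Fix a box $\Lambda$. For $R\subset E(\Lambda)$, let $\av{\cdot}_R$ be the Gibbs
expectation in $\Lambda$ when the couplings in $R$ are replaced by zero. We use
the notation
\[
 \av{F;G}_R=\av{FG}_R-\av{F}_R\av{G}_R,\qquad
 \Gamma_R(u,v)=\av{\s_u\s_v}_R,\qquad \Gamma=\Gamma_\emptyset=C^\Lambda .
\]
As $e^{\beta J_e\chi_e}$ is proportional to $1+t_e\chi_e$, for disjoint sets $R,B$
we have
\begin{equation}
\label{remove}
 \av{F}_R=\frac1D\sum_{S\subset B}t_S\av{F\chi_S}_{R\cup B},
 \qquad \prod_{e\in B}\lambda_e^{-1}\leq D\leq2^{|B|},
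\end{equation}
where $D=\av{\prod_{e\in B}(1+t_e\chi_e)}_{R\cup B}$.

The next lemma is an elementary small-ball estimate, of the kind studied
in~\cite{CW}. Fractional moments are used in a similar way for random operators
in~\cite{AM}. What matters for us is that the constants are uniform in $\beta$.

\begin{lmm}
\label{l_poly}
There is $\gamma\in(0,1)$, not depending on $\beta$, with the following property.
Let $B$ be a finite set of edges and $P=\sum_{S\subset B}c_St_S$, with nonrandom
real $c_S$. Then, for every $S$ such that $c_S\neq0$,
\[
 \IE\,\big|\beta^{|S|}c_S/P\big|^\gamma\leq K^{|B|}.
\]
\end{lmm}

\noindent
{\it Proof: }
Let $s_e=t_e/\beta$, so that $\beta^{|S|}c_S$ are the coefficients of $P$ as a
polynomial in the $s_e$. On $\{|J_e|\leq L\}$ the derivative of $s_e$ with respect
to $J_e$ is at least $e^{-2L}$. By Conditions~D and~M, for $r\in\R$ and
$\eps\in(0,1]$,
\[
 \IP[|s_e-r|\leq\eps]\leq Ke^{-c_0L}+K\eps e^{2L}.
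\]
Choosing $e^{(2+c_0)L}=1/\eps$, we get the bound $K\eps^\alpha$ with
$\alpha=c_0/(2+c_0)$. Put $\gamma=\alpha/4$. Then
$\sup_r\IE|s_e-r|^{-2\gamma}\leq K$.

If $p_1\neq0$ and $r=-p_0/p_1$, then
\[
 \frac{\max(|p_0|,|p_1|)}{|p_0+p_1s_e|}\leq\frac{1+|r|}{|s_e-r|}
 \leq1+\frac{1+|J_e|}{|s_e-r|}.
\]
By the Cauchy--Schwarz inequality, the $\gamma$-th moment of the left-hand side is
at most $K$. The same is trivially true if $p_1=0\neq p_0$.

Now use induction on $|B|$. Write $P=p_0+p_1s_e$, where $p_0,p_1$ are polynomials
in the other variables. The number $\beta^{|S|}c_S$ is a coefficient of one of
them, say $p_i$. Integrating first in $s_e$, we get
$\IE|\beta^{|S|}c_S/P|^\gamma\leq K\,\IE|\beta^{|S|}c_S/p_i|^\gamma$.
\qed

Apply the lemma to~(\ref{remove}) with $R=\emptyset$ and $F=\s_u\s_v$,
conditionally on the couplings outside $B$. Taking for $S=B$ a shortest path from
$u$ to $v$, so that $\s_u\s_v\chi_S=1$, we obtain
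\begin{equation}
\label{neg_moment}
 \IE\,|\Gamma(u,v)|^{-\gamma}\leq(K\beta^{-\gamma})^{\|u-v\|}.
\end{equation}
In particular $\Gamma(u,v)\neq0$ a.s. For general $S\subset B\subset E(\Lambda)$
we obtain
\begin{equation}
\label{coef_moment}
 \IE\,\Big|\frac{\beta^{|S|}\av{\s_u\s_v\chi_S}_B}{\Gamma(u,v)}\Big|^\gamma
 \leq K^{|B|}.
\end{equation}

Let $\A_j$ be the family of subsets of $E(\Lambda)$ with at most $j$ connected
components, including the empty set. At most $|\Lambda|^3K^m$ members of $\A_3$
have $m$ edges. For $T\geq1/\beta$, let $\G_T$ be the event that for all
$B\in\A_3$, $S\subset B$ and $u,v\in\Lambda$,
\begin{align}
 \beta^{|S|}|\av{\s_u\s_v\chi_S}_B|&\leq TK_1^{|B|}|\Gamma(u,v)|,\label{good1}\\
 \prod_{e\in B}M_e&\leq TK_1^{|B|}.\label{good2}
\end{align}
We fix the constant $K_1$, independent of $\beta$, so large that Markov's
inequality and a union bound, together with~(\ref{weights})
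and~(\ref{coef_moment}), give
\begin{equation}
\label{prob_good}
 \IP[\G_T^c]\leq K|\Lambda|^5T^{-\gamma}.
\end{equation}
Since $T\geq1/\beta\geq2$, a factor $K$ or $1/\beta$ can always be absorbed in a
factor $T^K$.

\begin{lmm}
\label{l_move}
On $\G_T$, for all $R\in\A_2$ and $u,v,w,a,b\in\Lambda$,
\begin{align}
 |\av{\s_u\s_v\s_a\s_b}_R|&\leq T^2K^{|R|}(K/\beta)^{\|a-b\|}|\Gamma(u,v)|,
 \label{move4}\\
 |\Gamma_R(u,w)|&\leq T^2K^{|R|}(K/\beta)^{\|v-w\|}|\Gamma(u,v)|.
 \label{move2}
\end{align}
\end{lmm}

\noindent
{\it Proof: }
Let $\pi$ be the edge set of a shortest path from $a$ to $b$, so that
$\s_a\s_b=\chi_\pi$ and $R\cup\pi\in\A_3$. By~(\ref{remove}) with
$B=\pi\setminus R$,
\[
 |\av{\s_u\s_v\chi_\pi}_R|\leq\prod_{e\in\pi}M_e
 \sum_{S\subset\pi\setminus R}|\av{\s_u\s_v\chi_{\pi\setminus S}}_{R\cup\pi}|.
\]
Now~(\ref{move4}) follows from~(\ref{good1}) and~(\ref{good2}).
Inequality~(\ref{move2}) is the case $a=v$, $b=w$.
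\qed

\subsection{Expansion along trails}
\label{s_trails}

Let $e\notin R$, write $Re=R\cup\{e\}$, and let
$D=1+t_e\av{\chi_e}_{Re}\geq1/\lambda_e$. Then
\begin{align}
 \av{F}_R&=D^{-1}\big(\av{F}_{Re}+t_e\av{F\chi_e}_{Re}\big),\label{id1}\\
 \av{G}_R&=\av{G}_{Re}+D^{-1}t_e\av{G;\chi_e}_{Re},\label{id2}\\
 \av{F;G}_R&=D^{-1}\big(\av{F;G}_{Re}+t_e\av{F\chi_e;G}_{Re}
   -t_e\av{F}_R\av{G;\chi_e}_{Re}\big).\label{id3}
\end{align}
The first two are forms of~(\ref{remove}). For the third, expand
$\av{F}_R\av{G}_R$ by~(\ref{id2}), and then expand $\av{FG}_R$ and the term
$\av{F}_R\av{G}_{Re}$ by~(\ref{id1}).

If $e=\{b,b'\}$, multiplication by $\chi_e$ moves a spin from $b$ to $b'$.
Iterating these identities therefore makes a spin travel along a trail, as in the
random-line representation of the Ising model~\cite{A}. We say that $b$ is
\emph{isolated} by $R$ if all edges of $E(\Lambda)$ at $b$ belong to $R$. In that
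case, since there is no external field, $\s_b$ is symmetric and independent of the
other spins under $\av{\cdot}_R$.

Consider a set $W\subset\Lambda$ and functions $f(R,b)$ and $q(R,b,e)\geq0$. We
say that $f$ \emph{satisfies the recursion with target $W$ and source $q$} if the
following holds for all $R$ and all $b\notin W$: we have $f(R,b)=0$ when $b$ is
isolated by $R$, and for every edge $e=\{b,b'\}\in E(\Lambda)\setminus R$,
\begin{equation}
\label{recursion}
 |f(R,b)|\leq\lambda_e\big(|f(Re,b)|+2|t_e|\,|f(Re,b')|+q(R,b,e)\big).
\end{equation}

Given $(R_0,b_0)$, let $\St_\ell$ be the set of pairs $(R_0\cup Q,b)$ such that
$\|b-b_0\|\leq\ell$, $|Q|\leq2d(\ell+1)$, and $Q$ is either empty or a connected
set of edges touching $b$. Let $H_\ell$ be the largest of the following numbers
(zero if there are none): $|f(R,b)|$ for $(R,b)\in\St_\ell$ with $b\in W$, and
$q(R,b,e)$ for $(R,b)\in\St_\ell$ with $b\notin W$ and $e\notin R$ an edge at $b$.

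\begin{lmm}
\label{l_trail}
Suppose that $f$ satisfies the recursion with target $W$ and source $q$.
\begin{itemize}
\item[(i)] On $\G_T$ we have
$|f(R_0,b_0)|\leq KT\sum_{\ell\geq0}(K\beta)^\ell H_\ell$.
\item[(ii)] If $q=0$ and $|f|\leq1$, then
$\IE|f(R_0,b_0)|\leq K(K\beta)^{\dist(b_0,W)}$.
\end{itemize}
\end{lmm}

\noindent
{\it Proof: }
Order the edges. Starting from $(R_0,b_0)$, apply~(\ref{recursion}) repeatedly,
always with the first edge at $b$ that is not in $R$. Stop when $b\in W$ or when
$b$ is isolated. Each step removes an edge, so this produces a finite, nonrandom
binary tree. A node $(R,b)$ has the children $(Re,b)$, a \emph{stay}, and
$(Re,b')$, a \emph{move}.

At most $2d$ edges are removed during each sojourn at a site. Hence a node reached
with exactly $\ell$ moves belongs to $\St_\ell$, with $Q=R\setminus R_0$. Such a
node is determined by the numbers of stays in its $\ell+1$ sojourns, so there are
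at most $(2d+1)^{\ell+1}$ of them.

By~(\ref{weights}), a node with $b\in W$ contributes at most
$(2\beta)^\ell\prod_{e'\in Q}M_{e'}$ times $|f(R,b)|$. A node at
which~(\ref{recursion}) is applied contributes at most
$(2\beta)^\ell\prod_{e'\in Q\cup\{e\}}M_{e'}$ times $q(R,b,e)$. The remaining
nodes contribute nothing. The sets $Q$ and $Q\cup\{e\}$ are in $\A_1$, so (i)
follows from~(\ref{good2}). For (ii), only $\ell\geq\dist(b_0,W)$ contributes, and
$\IE\prod_{e'\in Q}M_{e'}\leq K^{|Q|}$.
\qed

We first recover the usual upper bounds. By~(\ref{id1}), the function
$f(R,b)=\Gamma_R(b,v)$ satisfies the recursion with target $\{v\}$ and no source.
Therefore
\begin{equation}
\label{upper}
 \IE|\Gamma(u,v)|\leq K(K\beta)^{\|u-v\|}.
\end{equation}
Next, fix an edge $e^*\in E(\Lambda)$ and let
$f(R,b)=\max_v|\av{\s_b\s_v;\chi_{e^*}}_R|\leq1$. In~(\ref{id3}) with
$F=\s_b\s_v$ and $G=\chi_{e^*}$, each of the last two terms in the parentheses is
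bounded by $|t_e|f(Re,b')$. So $f$ satisfies the recursion with no source, the
target being the two endpoints of $e^*$. Hence, for all $R$, $b$ and $v$,
\begin{align}
 |\av{\s_b\s_v;\chi_{e^*}}_R|&\leq KT(K\beta)^{\dist(b,e^*)}
   \qquad\text{on }\G_T,\label{decay}\\
 \IE|\av{\s_b\s_v;\chi_{e^*}}_R|&\leq K(K\beta)^{\dist(b,e^*)}.\label{decay_av}
\end{align}

The next lemma plays the part of Simon's inequality~\cite{Si}.

\begin{lmm}
\label{l_uphill}
On $\G_T$, if $x,y\in\Lambda$ and $\|x-y\|>k\geq1$, then there is $a\in\Lambda$
with $\|a-y\|=k$ and
\[
 |\Gamma(x,y)|\leq T^K(K\beta)^k\,|\Gamma(x,a)|.
\]
\end{lmm}

\noindent
{\it Proof: }
Let $f(R,b)=\Gamma_R(x,b)$ if $\|b-y\|\leq k$, and $f(R,b)=0$ otherwise.
By~(\ref{id1}), $f$ satisfies the recursion with target
$W=\{a\in\Lambda:\|a-y\|=k\}$ and no source. Start from $(\emptyset,y)$. Then
$H_\ell=0$ for $\ell<k$, and
$H_\ell\leq T^2K^{\ell+1}\max_{a\in W}|\Gamma(x,a)|$ by~(\ref{move2}) with $v=w$.
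Apply Lemma~\ref{l_trail}(i).
\qed

\subsection{Proof of Theorem~\ref{t_griffiths}}
\label{s_proof_griffiths}

Throughout this section we work on $\G_T$. Lemma~\ref{l_move} charges a factor
$K/\beta$ for each step by which a spin is moved. The point of the next two lemmas
is that, for suitably truncated quantities, the charge is only $K$.

\begin{lmm}
\label{l_oneleg}
Let $R_0\in\A_1$, $a,z\in\Lambda$, and let $w$ be an endpoint of
$e^*\in E(\Lambda)$. Then
\[
 |\av{\s_a\s_z;\chi_{e^*}}_{R_0}|\leq T^KK^{|R_0|+\|a-w\|}\,|\Gamma(w,z)|.
\]
\end{lmm}

\noindent
{\it Proof: }
By~(\ref{id3}), $f(R,b)=\av{\s_b\s_z;\chi_{e^*}}_R$ satisfies the recursion with
the endpoints of $e^*$ as target and with source
\[
 q(R,b,e)=|\Gamma_R(b,z)|\,|\av{\chi_e;\chi_{e^*}}_{Re}|.
\]
(The site $b=z$ is not an exception, since $f(R,z)=0$ for all $R$.) Start from
$(R_0,a)$, and let $(R,b)\in\St_\ell$. Then $R\in\A_2$,
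$|R|\leq|R_0|+2d(\ell+1)$, and $r:=\|b-w\|\leq\|a-w\|+\ell$.

If $b$ is not an endpoint of $e^*$, then~(\ref{move2}) and~(\ref{decay}) give
\[
 q(R,b,e)\leq T^2K^{|R|}(K/\beta)^r|\Gamma(w,z)|\cdot KT(K\beta)^{r-1}
 \leq T^KK^{|R|+r}|\Gamma(w,z)|.
\]
If $e^*=\{b,\bar b\}$, then
$f(R,b)=\Gamma_R(\bar b,z)-\Gamma_R(b,z)\av{\chi_{e^*}}_R$, which is at most
$T^KK^{|R|}|\Gamma(w,z)|$ in absolute value, again by~(\ref{move2}). Thus
$H_\ell\leq T^KK^{|R_0|+\|a-w\|+\ell}|\Gamma(w,z)|$. For small $\beta$ the series
in Lemma~\ref{l_trail}(i) converges and gives the claim.
\qed

Fix $x,z\in\Lambda$ and define
\begin{align*}
 \Phi&=\max_{y\in\Lambda}|\Gamma(x,y)\Gamma(y,z)|,\\
 U_R(a,b)&=\av{\s_x\s_z\s_a\s_b}_R-\Gamma_R(x,a)\Gamma_R(b,z)
   -\Gamma_R(x,b)\Gamma_R(a,z).
\end{align*}
Taking $y=x$ shows that $\Phi\geq|\Gamma(x,z)|>0$. The following lemma is an
analogue of Aizenman's tree diagram bound~\cite{A}, whose proof requires
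ferromagnetic couplings.

\begin{lmm}
\label{l_four}
For all $a,b_0\in\Lambda$ we have
$|U_\emptyset(a,b_0)|\leq T^KK^{\|a-b_0\|}\,\Phi$.
\end{lmm}

\noindent
{\it Proof: }
Let $e=\{b,b'\}\notin R$. Apply~(\ref{id2}) to $\Gamma_R(x,a)$, and then
(\ref{id1}) to $\Gamma_R(b,z)$ in the first of the two resulting terms:
\begin{align*}
 D\,\Gamma_R(x,a)\Gamma_R(b,z)
 &=\Gamma_{Re}(x,a)\big(\Gamma_{Re}(b,z)+t_e\Gamma_{Re}(b',z)\big)\\
 &\quad{}+t_e\Gamma_R(b,z)\av{\s_x\s_a;\chi_e}_{Re}.
\end{align*}
Do the same with $x$ and $z$ exchanged, and apply~(\ref{id1}) to the four-point
function. This gives
\begin{align*}
 D\,U_R(a,b)&=U_{Re}(a,b)+t_eU_{Re}(a,b')\\
 &\quad{}-t_e\Gamma_R(b,z)\av{\s_x\s_a;\chi_e}_{Re}
   -t_e\Gamma_R(b,x)\av{\s_z\s_a;\chi_e}_{Re}.
\end{align*}
If $b\notin\{x,z,a\}$ is isolated by $R$, then all three terms of $U_R(a,b)$
vanish. So $f(R,b)=U_R(a,b)$ satisfies the recursion with target $\{x,z,a\}$ and
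source
\[
 q(R,b,e)=|\Gamma_R(b,z)\av{\s_x\s_a;\chi_e}_{Re}|
   +|\Gamma_R(b,x)\av{\s_z\s_a;\chi_e}_{Re}|.
\]

Start from $(\emptyset,b_0)$, and let $(R,b)\in\St_\ell$. Both $R$ and $Re$ are in
$\A_1$. We use~(\ref{move2}) with $v=w=b$ for the two-point functions, and
Lemma~\ref{l_oneleg} with $e^*=e$, $w=b$ for the covariances. Then
\[
 q(R,b,e)\leq T^KK^{|R|+\|a-b\|}\,|\Gamma(x,b)\Gamma(b,z)|
 \leq T^KK^{\ell+\|a-b_0\|}\,\Phi .
\]
On the target,
\begin{align*}
 U_R(a,a)&=\Gamma_R(x,z)-2\Gamma_R(x,a)\Gamma_R(a,z),\\
 U_R(a,x)&=-\Gamma_R(x,a)\Gamma_R(x,z),\\
 U_R(a,z)&=-\Gamma_R(a,z)\Gamma_R(x,z).
\end{align*}
By~(\ref{move2}) with $v=w$, each of these is at most $T^KK^{|R|}\Phi$ in absolute
value. Hence $H_\ell\leq T^KK^{\ell+\|a-b_0\|}\Phi$, and we conclude by
Lemma~\ref{l_trail}(i).
\qed

\noindent
{\it Proof of Theorem~\ref{t_griffiths}: }
Fix $K_2\geq1$, independent of $\beta$, which can serve as every constant $K$ in
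the statements of Lemmas~\ref{l_uphill} and~\ref{l_four}. Assume that
$\beta\leq1/(eK_2^2)$, and put $k=\lceil2(K_2+1)\ln T\rceil$. Let $y$ be a site at
which the maximum $\Phi$ is attained. We claim that
\begin{equation}
\label{claim}
 \Phi\leq T^2(K/\beta)^{2k}\,|\Gamma(x,z)|.
\end{equation}

\smallskip
\noindent
\underline{Case 1.} Suppose that $\|x-y\|\leq k$. Then $\Phi\leq|\Gamma(y,z)|$,
and~(\ref{claim}) follows from~(\ref{move2}). The case $\|z-y\|\leq k$ is
symmetric.

\smallskip
\noindent
\underline{Case 2.} Suppose that both distances exceed $k$. Applying
Lemma~\ref{l_uphill} to $x$ and to $z$, we find sites $a,b$ at distance $k$ from
$y$ such that
\[
 \Psi:=|\Gamma(x,a)\Gamma(b,z)|\geq T^{-2K_2}(K_2\beta)^{-2k}\Phi
 \geq T^{-2K_2}e^{2k}K_2^{2k}\Phi\geq4T^{K_2}K_2^{2k}\Phi .
\]
The last step uses $e^{2k}\geq T^{4K_2+4}$ and $T\geq2$. In particular
$\Psi\geq4\Phi$. Since $\|a-b\|\leq2k$, Lemma~\ref{l_four} gives
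$|U_\emptyset(a,b)|\leq\Psi/4$. The other pairing is small because $\Phi$ is a
maximum:
\[
 \Psi\,|\Gamma(x,b)\Gamma(a,z)|
 =|\Gamma(x,a)\Gamma(a,z)|\,|\Gamma(x,b)\Gamma(b,z)|\leq\Phi^2\leq\Psi^2/16 .
\]
By the definition of $U$,
\[
 |\av{\s_x\s_z\s_a\s_b}_\emptyset|\geq\Psi-\frac\Psi4-\frac\Psi{16}\geq\Phi ,
\]
and~(\ref{claim}) follows from~(\ref{move4}) with $R=\emptyset$.

\smallskip
Since $k\leq K\ln T$, (\ref{claim}) says that
$\Phi\leq T^{K\ln(1/\beta)}|\Gamma(x,z)|$. This holds on $\G_T$ for all $x$ and
$z$. Take $T=\beta^{-1}(K|\Lambda|^5\theta)^{1/\gamma}$, with the constant $K$
of~(\ref{prob_good}). Then $\IP[\G_T^c]\leq1/\theta$, and $T$ is at most a power
of $\theta|\Lambda|$ with exponent depending on $\beta$.
\qed

\subsection{Proof of Theorems~\ref{t_shape} and~\ref{t_odd}}
\label{s_proof_shape}

We first pass to infinite volume. Let $u,v\in\Lambda\subset\Lambda'$, and let
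$r=\dist(u,\Z^d\setminus\Lambda)$. One obtains $C^\Lambda(u,v)$ from
$C^{\Lambda'}(u,v)$ by removing, one at a time, the edges with exactly one
endpoint in $\Lambda$. By~(\ref{id2}), removing $e$ changes the correlation by at
most $\beta M_e|\av{\s_u\s_v;\chi_e}_{Re}|$, and these two factors are
independent. We sum~(\ref{decay_av}) over these edges, which are all at distance
at least $r-1$ from $u$, and let $\Lambda'\uparrow\Z^d$. For small $\beta$ we get
\begin{equation}
\label{finite_volume}
 \IE|C^\Lambda(u,v)-C(u,v)|\leq Ke^{-r}.
\end{equation}

Define
\[
 X(u,v)=-\ln|C(u,v)|\geq0,\qquad \Delta(x,y,z)=X(x,z)-X(x,y)-X(y,z).
\]
The family $X$ is symmetric, and is a translation covariant function of the
couplings. By Fatou's lemma, (\ref{neg_moment}) and~(\ref{upper}) also hold with
$C$ in place of $\Gamma$. Hence, with $L=\ln(1/\beta)+K$,
\begin{equation}
\label{tail_X}
 \IE\,e^{\gamma X(u,v)}\leq e^{\gamma L\|u-v\|}.
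\end{equation}
In particular $C(u,v)\neq0$ a.s., and the variables $X(u,v)/\|u-v\|$, $u\neq v$,
are bounded in $L^2$.

\begin{lmm}
\label{l_defect}
For all $n$ large enough, and all $x,y,z\in\Z^d$ at mutual distances at most $n$,
\[
 \IP[\Delta(x,y,z)>\sqrt n\,]\leq2e^{-n^{1/4}}.
\]
\end{lmm}

\noindent
{\it Proof: }
Let $\Lambda=x+[-n^2,n^2]^d$ and $u,v\in\{x,y,z\}$. By~(\ref{finite_volume}),
(\ref{neg_moment}) and Markov's inequality, for large $n$ we have
\[
 |C^\Lambda(u,v)-C(u,v)|\leq e^{-n^2/2},\qquad |C^\Lambda(u,v)|\geq2e^{-n^2/2}
\]
for all these pairs, except with probability at most $e^{-n}$. On this event the
ratios $C(u,v)/C^\Lambda(u,v)$ lie in $[1/2,2]$. Theorem~\ref{t_griffiths} with
$\theta=e^{n^{1/4}}$ then gives
$\Delta(x,y,z)\leq\kappa(n^{1/4}+\ln|\Lambda|)+\ln8\leq\sqrt n$, outside a further
event of probability at most $e^{-n^{1/4}}$.
\qed

Subadditivity with an error term is a classical subject~\cite{BE,De,Sc}. Our error
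depends on all three points, so we give a direct reduction to Kingman's
theorem~\cite{Ki}. That theorem states that $Y_{0,n}/n$ converges a.s.\ to a
constant if the $Y_{i,j}$ are nonnegative and integrable,
$Y_{i,j}\leq Y_{i,m}+Y_{m,j}$ for $i<m<j$, and $Y_{i+1,j+1}=Y_{i,j}\circ\tau$ for
an ergodic measure-preserving map $\tau$.

\begin{lmm}
\label{l_limit}
For each $v\in\Z^d$, the ratio $X(0,nv)/n$ converges a.s.\ and in $L^1$ to a
constant $g(v)$.
\end{lmm}

\noindent
{\it Proof: }
Assume $v\neq0$. The shift of the couplings by $v$ is ergodic. Write
$X_{i,j}=X(iv,jv)$. For an integer $h\geq\|v\|$, put $Z_{i,i+1}=0$ and, for
$j\geq i+2$,
\[
 Z_{i,j}=\Big(\max_{i<m<j}(X_{i,j}-X_{i,m}-X_{m,j})-h\sqrt{j-i}\Big)^+ .
\]
Let $Z_i=\sum_{j>i}Z_{i,j}$. We have $Z_{0,j}\leq X_{0,j}$, and
$\IP[Z_{0,j}>0]\leq2je^{-j^{1/4}}$ for large $j$ by Lemma~\ref{l_defect}. The
Cauchy--Schwarz inequality gives $\IE Z_0<\infty$. By dominated convergence,
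$\IE Z_0\to0$ as $h\to\infty$.

Define the \emph{cost} of a partition $i=m_0<\dots<m_p=j$ to be
\[
 \sum_{l=1}^p\big(X_{m_{l-1},m_l}+10h\sqrt{m_l-m_{l-1}}\big),
\]
and let $Y_{i,j}$ be the minimal cost. Kingman's theorem applies, so
$Y_{0,n}/n\to c_h$ a.s., with $c_h$ constant. The trivial partition shows that
$\liminf X_{0,n}/n\geq c_h$.

For the converse we show, by induction on $p$, that every partition of $[i,j]$
satisfies
\begin{equation}
\label{induction}
 X_{i,j}\leq\text{cost}-5h\sqrt{j-i}+\sum_{i\leq r<s\leq j}Z_{r,s}.
\end{equation}
This is clear for $p=1$. For $p\geq2$, let $[m,m']$ be a piece which contains the
midpoint of $[i,j]$. Put $N=j-i$, $N_1=m-i$, $N_2=j-m'$ and $N_0=m'-m$, so that
$N_1,N_2\leq N/2$. Split $[i,j]$ at $m'$, and then $[i,m']$ at $m$, omitting a
split if it is trivial. This gives
\[
 X_{i,j}\leq X_{i,m}+X_{m,m'}+X_{m',j}+2h\sqrt N+Z,
\]
where $Z$ is the sum of $Z_{r,s}$ over the one or two intervals that were split.
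These intervals are distinct, and none is contained in $[i,m]$ or $[m',j]$. Apply
the induction hypothesis to $[i,m]$ and $[m',j]$, when they are not reduced to a
point. To obtain~(\ref{induction}) it remains to check that
\[
 5\big(\sqrt{N_1}+\sqrt{N_2}+2\sqrt{N_0}\big)\geq7\sqrt N .
\]
This holds because the expression in parentheses is at least
$\sqrt2\,(N_1+N_2+N_0)/\sqrt N$, and $5\sqrt2>7$.

By~(\ref{induction}), $X_{0,n}\leq Y_{0,n}+\sum_{r=0}^{n-1}Z_r$. Birkhoff's theorem
gives $\limsup X_{0,n}/n\leq c_h+\IE Z_0$. Letting $h\to\infty$, we see that
$X_{0,n}/n$ converges a.s.\ to a constant. Convergence in $L^1$ follows from
boundedness in $L^2$.
\qed

\noindent
{\it Proof of Theorem~\ref{t_shape}: }
Clearly $g(mv)=|m|g(v)$ for $m\in\Z$. For $v,w\in\Z^d$, the ratio
$X(nv,nv+nw)/n$ tends to $g(w)$ in probability, by stationarity.
Lemma~\ref{l_defect} for the points $0,nv,nv+nw$ then gives
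$g(v+w)\leq g(v)+g(w)$. Jensen's inequality, applied to~(\ref{tail_X})
and~(\ref{upper}), yields
\[
 \|v\|\big(\ln(1/\beta)-K\big)\leq g(v)\leq L\|v\| .
\]
For small $\beta$ the lower bound is positive. So $g$ extends, by homogeneity and
continuity, to a norm on $\R^d$ with the stated bounds.

The passage from fixed directions to~(\ref{eq_shape}) is as in first-passage
percolation~\cite{CD}. By Lemma~\ref{l_defect}, (\ref{tail_X}) and the
Borel--Cantelli lemma, a.s.\ for all large $N$ and all sites $x,y$ of norm at most
$N$,
\[
 \Delta(0,y,x)\leq\sqrt{2N},\qquad X(x,y)\leq L\|x-y\|+\sqrt N .
\]
Consequently $|X(0,x)-X(0,y)|\leq L\|x-y\|+3\sqrt N$ for all such $x,y$.

Fix an integer $m\geq1$. Given $x$, put $N=\|x\|$ and $n=\lceil N/m\rceil$, and let
$v$ be obtained by rounding each coordinate of $x/n$ towards zero. Then
$\|v\|\leq m$, $\|nv\|\leq N$ and $\|x-nv\|\leq dn$. For large $N$, therefore,
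\[
 |X(0,x)-g(x)|\leq|X(0,nv)-ng(v)|+2Ldn+3\sqrt N .
\]
Since $v$ ranges over a finite set, Lemma~\ref{l_limit} gives
\[
 \limsup_{\|x\|\to\infty}\frac{|X(0,x)-g(x)|}{\|x\|}\leq\frac{2Ld}m
 \qquad\text{a.s.}
\]
Letting $m\to\infty$ proves the almost sure statement. Convergence in $L^1$ again
follows from boundedness in $L^2$.
\qed

\noindent
{\it Proof of Theorem~\ref{t_odd}: }
The symmetric differences of $A$ and of $A'$ with $\{0\}$ have even cardinality,
so their sites can be joined in pairs by paths. Hence
$\s_A\s_{x+A'}=\s_0\s_x\chi_B$ for a set $B$ of at most $m$ edges, where $m$ does
not depend on $x$. Letting $\Lambda\uparrow\Z^d$ in~(\ref{remove}), we get
\[
 D\,C(0,x)=\sum_{S\subset B}c_St_S,\qquad
 D\,\av{\s_A\s_{x+A'}}=\sum_{S\subset B}c_{B\setminus S}\,t_S ,
\]
where the $c_S=\av{\s_0\s_x\chi_S}_B$ do not depend on the couplings in $B$. Let
$c^*=\max_S|c_S|$, which is a.s.\ positive because $C(0,x)\neq0$. Both sums are at
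most $2^mc^*$ in absolute value. If $P$ is either of them, Lemma~\ref{l_poly},
applied conditionally on the couplings outside $B$, gives
$\IE|\beta^mc^*/P|^\gamma\leq K^m$.

So the ratio $\av{\s_A\s_{x+A'}}/C(0,x)$ and its inverse have $\gamma$-th moments
bounded uniformly in $x$. By the Borel--Cantelli lemma, a.s.\ both are at most
$\|x\|^{(d+1)/\gamma}$ in absolute value for all but finitely many $x$. The result
now follows from Theorem~\ref{t_shape}.
\qed

\end{document}
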